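\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\tn}[1]{{\vert\kern-0.25ex\vert\kern-0.25ex\vert #1\vert\kern-0.25ex\vert\kern-0.25ex\vert}}
\newcommand{\jb}[1]{\langle #1\rangle}
\def\ep{\epsilon}
\def\ka{\kappa}
\def\la{\lambda}
\def\om{\omega}
\def\pa{\partial}
\def\les{\lesssim}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{remark}{Remark}

\begin{document}

\title{Global solutions of wave map systems with large energy and colliding pulses}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove global existence in both time directions for analytic systems of wave map type on $\R^{1+n}$, $n\geq 2$, when the compactly supported data are small in a norm which scales like $C^\ep$. Here $\ep>0$ is arbitrary, and the statement is false for $\ep<0$. The energy may be arbitrarily large and no outgoing condition is imposed. In particular, any number of flat pulses of width $\delta$, moving in arbitrary directions, generate a global solution if the sum of their amplitudes is below a fixed power of $1/|\log\delta|$.
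\end{abstract}

\section{Introduction}
We consider the Cauchy problem
\begin{equation}\label{eq}
\begin{cases}
\Box\phi^I=(-\pa_t^2+\Delta)\phi^I=\sum_{J,K}\Gamma^I_{JK}(\phi)\,Q(\phi^J,\phi^K),\\
\phi[0]:=(\phi,\pa_t\phi)|_{t=0}=(\phi_0,\phi_1)
\end{cases}
\end{equation}
on $\R^{1+n}$, $n\geq2$, where
\[
Q(u,v)=-\pa_tu\,\pa_tv+\nabla u\cdot\nabla v
\]
is the Lorentz invariant null form. The coefficients are real analytic near $0$ and symmetric in $J,K$, with no further structure. Wave maps into any analytic Riemannian manifold, such as a sphere or a hyperbolic space, take this form in a chart.

\bigskip

The small data problem is well understood. In three dimensions, global existence under the null condition is due to Christodoulou \cite{Ch86} and Klainerman \cite{Kl86}. For \eqref{eq}, local well-posedness holds in $H^s$ for $s>n/2$, see Klainerman--Machedon \cite{KM} and Klainerman--Selberg \cite{KS}. Global results at the critical regularity $n/2$ go back to Tataru \cite{Tat} and Tao \cite{Tao}; see also Candy--Herr \cite{CH}. Other almost critical local theories for null forms use Fourier--Lebesgue spaces, as in Grigoryan--Nahmod \cite{GN}. In one dimension Keel--Tao \cite{KT} proved global existence for wave maps whose data have first derivatives in $L^1$.

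\bigskip

Large solutions can blow up. This happens in Nirenberg's example \cite{Kl80} and for wave maps into spheres \cite{Sh,RS}. For $n=2$, wave maps into a compact target are regular below the energy of the first harmonic sphere \cite{ST}. Beyond such thresholds one looks for criteria on the data. For null form equations in $\R^{1+3}$, Yang \cite{Yang} gave a criterion allowing arbitrarily large energy when the incoming part of the data is small. Wang--Yu \cite{WY} and Miao--Pei--Yu \cite{MPY} adapted the short pulse method of Christodoulou \cite{Ch09}, and treated an outgoing spherical pulse of width $\delta$ and amplitude $\delta^{1/2}$. Recently Zhang--Zhou \cite{ZZ} obtained a criterion for quasilinear equations in which angular derivatives are small. Anderson--Zbarsky \cite{AZ} analyzed the stability of a single plane wave.

\bigskip

In the works \cite{Yang,WY,MPY,ZZ,AZ} the large part of the solution is adapted to one family of cones or planes. The solutions in \cite{Yang,WY,MPY} are global only toward the future. The purpose of the present paper is to give a criterion which has no preferred direction, permits arbitrarily many large waves to collide, and asks for almost nothing of their amplitude beyond smallness.

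\bigskip

We need one norm. For a function $b$ on $\R^n\setminus\{0\}$ put
\[
b^*(\xi)=\sup_{1\leq r\leq2}|b(r\xi)|,\qquad \|b\|_{(s)}=\int_{\R^n}\jb{\xi}^s\,b^*(\xi)\,d\xi,\qquad \jb\xi=(1+|\xi|^2)^{1/2},
\]
and for Cauchy data define
\[
\|(f,g)\|_{D^s}=\big\|\,|\hat f|+|\xi|^{-1}|\hat g|\,\big\|_{(s)}.
\]
Vector valued functions are measured componentwise. This is a version, along rays, of Beurling's algebra of functions whose Fourier transform has an integrable monotone majorant \cite{Be,BLT}. The norm $D^0$ is invariant under the scaling of \eqref{eq}. Moreover $\|(f,0)\|_{D^0}$ is unchanged by \emph{every} invertible affine change of the variable $x$. Squeezing a profile in one direction therefore makes the energy large at no cost in $D^0$.

\begin{thm}\label{main}
There are constants $c_0,C_0,M>0$, depending only on $n$ and $\Gamma$, with the following property. Let $0<\ep\leq\frac12$. If the data are smooth, supported in the unit ball, and satisfy
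\begin{equation}\label{small}
\|\phi[0]\|_{D^\ep}\leq c_0\ep^M,
\end{equation}
then \eqref{eq} has a smooth solution on all of $\R^{1+n}$, and
\[
|\phi(t,x)|\leq C_0\ep^{-M}(1+|t|)^{-c_0\ep}\|\phi[0]\|_{D^\ep}.
\]
Any two such solutions satisfy
\[
\|\phi-\phi'\|_{L^\infty(\R^{1+n})}\leq C_0\ep^{-M}\|\phi[0]-\phi'[0]\|_{D^\ep}.
\]
If $\Gamma(0)=0$, there are free waves $\phi_\pm$ with $\|\phi[t]-\phi_\pm[t]\|_{D^0}\to0$ as $t\to\pm\infty$.
\end{thm}

Letting $\ep$ depend on the data, we find that Sobolev norms may be exponentially large in terms of the scale invariant norm. In the two corollaries, $c,M>0$ again depend only on $n$ and $\Gamma$.

\begin{cor}\label{corlog}
Smooth data supported in the unit ball give a global smooth solution if
\[
\|\phi[0]\|_{D^0}\leq c\,\big[\log\big(e^2+\|\phi[0]\|_{H^{n+2}\times H^{n+1}}\big)\big]^{-M}.
\]
\end{cor}

\begin{cor}\label{corpulse}
Let $f_j,g_j$ be finitely many smooth functions supported in the unit ball, with $C^{n+2}$ norms at most one. Let $|x_j|\leq\frac12$, and let $A_j$ be matrices with $\|A_j^{-1}\|\leq\frac12$ and $\|A_j\|\leq\delta^{-1}$, where $0<\delta\leq e^{-2}$. If $\sum_j|c_j|\leq c|\log\delta|^{-M}$, then the data
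\begin{equation}\label{pulses}
\phi_0=\sum_jc_jf_j(A_j(x-x_j)),\qquad \phi_1=\sum_jc_j\|A_j\|\,g_j(A_j(x-x_j))
\end{equation}
give a smooth solution on all of $\R^{1+n}$.
\end{cor}

Taking $A_j$ with one singular value $\delta^{-1}$ and the others equal to $2$ gives a flat pulse of width $\delta$ with arbitrary normal. Its energy can be of order $\delta^{-1}|\log\delta|^{-2M}$. The positions, the profiles and the number of the pulses are unrestricted, and there is no relation between $f_j$ and $g_j$. For $n=2$ the energy is scale invariant, and the result includes maps into the sphere far above the threshold energy.

\begin{remark}
Mollifications converge in $D^\ep$ by dominated convergence. The Lipschitz bound therefore extends the solution map by continuity to nonsmooth data which are compactly supported in the open unit ball and satisfy \eqref{small}. These data can have infinite energy. An example is a small multiple of a cutoff of $|x_1|^\alpha$ with $\ep<\alpha<\frac12$. It is a sum of pulses \eqref{pulses} with $\|A_j\|\sim2^j$ and $c_j\sim2^{-j\alpha}$, so \eqref{pulsenorm} below applies.
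\end{remark}

Both the range of $\ep$ and the supremum along rays are needed.

\begin{prop}\label{sharp}
The scalar equation $\Box\phi=Q(\phi,\phi)$ has smooth data, supported in the unit ball, which blow up in finite time and are arbitrarily small
\begin{enumerate}
\item[(a)] in $D^\ep$, for any given $\ep<0$;
\item[(b)] in the norm $\int\jb\xi^\ep(|\hat\phi_0|+|\xi|^{-1}|\hat\phi_1|)\,d\xi$, for any given $\ep<\frac12$.
\end{enumerate}
\end{prop}

\begin{remark}
The endpoint $\ep=0$ is not settled here, and the amplitude of our solutions is small. We do not treat the other null forms, for which plane waves can be unstable \cite{AZ}, nor the higher order terms allowed in \cite{Yang}. The norm $D^\ep$ favors flat fronts, and the spherical pulses of \cite{MPY} are not small in it. Thus Theorem \ref{main} covers a different regime from \cite{Yang,MPY} and does not contain their results.
\end{remark}

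The proof uses no energy estimates. As in \cite{KM,KS,Tat}, we look for an algebra in which the nonlinearity can be divided by $\Box$. We define it by positive majorants of the Fourier transform, a device familiar from Le Jan--Sznitman \cite{LS}. The new point is the choice of majorants. They are mixtures of uniform measures on centered ellipsoids whose matrices are \emph{trace free with respect to the Minkowski metric}. Null segments are such ellipsoids, so free waves belong to the class. The trace is linear, so the class is stable under convolution. Finally, the trace condition forces the Minkowski form to have two comparable leading eigenvalues, of opposite signs, on each ellipsoid. This makes the division by the symbol of $\Box$ possible with an arbitrarily small loss.

\bigskip

Section \ref{secprelim} contains the product estimates and Section \ref{secbounded} the division estimate. Together they control the equation on a bounded region. In Section \ref{secglobal} we rescale each dyadic time interval to unit size, and gain a power of time from the separation of waves moving in different directions. The corollaries and Proposition \ref{sharp} are proved in Section \ref{secexamples}.

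\section{Preliminaries and product estimates}\label{secprelim}
Fix $\ep\in(0,\frac12]$ and set
\[
\beta=\frac\ep2,\qquad\sigma=\frac{\beta}{16(n+4)},\qquad\gamma=\frac\sigma8,\qquad\ka=\frac\gamma6 .
\]
The notation $A\les B$ means $A\leq C\ep^{-M}B$, with $C,M$ depending only on $n$ and $\Gamma$. A \emph{fixed} ball or cutoff is one depending only on $n$. Let $\theta\in C_c^\infty(\R^n)$ be radial, equal to $1$ for $|x|\leq\frac12$ and supported in $|x|\leq1$.

We write $z=(t,x)$, $\zeta=(\tau,\xi)$ and
\[
m(\zeta,\zeta')=\tau\tau'-\xi\cdot\xi',\qquad m(\zeta)=m(\zeta,\zeta).
\]
These are the symbols of $Q$ and $\Box$. The Fourier transform is normalized by $u=\int e^{iz\cdot\zeta}\hat u\,d\zeta$, and likewise on $\R^n$. All space-time functions to which the norms below are applied are smooth, and their Fourier transforms are measures with finite moments of all orders.

\subsection{Trace free ellipsoids}
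Let $\cQ$ be the convex cone of real symmetric positive semidefinite matrices $q=(q^{\mu\nu})_{0\leq\mu,\nu\leq n}$ with
\[
q^{00}=q^{11}+\dots+q^{nn}.
\]
It contains $\zeta\otimes\zeta$ for every null vector $\zeta$, as well as $q_0=\operatorname{diag}(n,1,\dots,1)$. For $q\in\cQ$ let $K_q$ be the image of the closed unit ball under $q^{1/2}$. Let $\pi_q$ be the uniform probability measure on $K_q$, taken within its linear span. Put
\[
\la(q)=\sqrt{q^{00}}=\max_{K_q}|\tau|,\qquad h(q)=\max_{\zeta,\zeta'\in K_q}|m(\zeta,\zeta')|.
\]
The set $K_q$ and both numbers increase with $q$. The trace condition gives $|\zeta|\leq\sqrt2\la(q)$ on $K_q$. We have
\begin{equation}\label{conv}
\pi_q*\pi_{q'}\leq C_n\pi_p,\qquad p=2(q+q').
\end{equation}
Indeed, $\pi_q$ is at most a constant times the centered Gaussian with covariance $q$. Hence $\pi_q*\pi_{q'}$ is at most a constant times the Gaussian with covariance $q+q'$. It is also supported in $K_q+K_{q'}\subset K_p$, and on $K_p$ this Gaussian is at most $C_n\pi_p$.

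For $0\leq s\leq1$ define
\begin{align*}
\|u\|_{X^s}&=\inf\Big\{\int(1+\la(q))^s\,d\nu(q):\ |\hat u|\leq\int\pi_q\,d\nu(q)\Big\},\\
\|F\|_{Y}&=\inf\Big\{\nu(\cQ):\ |\hat F|\leq\int h(q)^{1-\ka}\pi_q\,d\nu(q)\Big\},
\end{align*}
where $\nu$ ranges over positive Borel measures on $\cQ$. We write $X=X^\ka$. These norms are invariant under spatial rotations, and
\[
\|u\|_{L^\infty}\leq\|u\|_{X^0},\qquad \|u(\Lambda\,\cdot)\|_{X^s}\leq\Lambda^s\|u\|_{X^s}\quad(\Lambda\geq1).
\]

\begin{lem}\label{prod}
With $C$ depending only on $n$,
\[
\|uv\|_{X^s}\leq C\|u\|_{X^s}\|v\|_{X^s},\qquad
\|uF\|_Y\leq C\|u\|_{X^0}\|F\|_Y,\qquad
\|Q(u,v)\|_Y\leq C\|u\|_X\|v\|_X .
\]
\end{lem}
\begin{proof}
Convolve the majorants and apply \eqref{conv}. The first estimate follows from $\la(p)\leq\sqrt2(\la(q)+\la(q'))$, and the second from $h(q')\leq h(p)$. For the third, let $\zeta\in K_q$ and $\zeta'\in K_{q'}$. Both lie in $K_p$, so
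\[
|m(\zeta,\zeta')|\leq\min\{h(p),\,2\la(q)\la(q')\}\leq h(p)^{1-\ka}\big(2\la(q)\la(q')\big)^\ka.\qedhere
\]
\end{proof}

If $\chi$ is supported in a fixed ball, then $|\hat\chi|\leq C\|\chi\|_{C^{n+3}}\jb\zeta^{-n-3}$. Therefore
\begin{equation}\label{cutoff}
|\hat\chi|\leq C\|\chi\|_{C^{n+3}}\sum_{k\geq0}4^{-k}\pi_{4^kq_0},\qquad\|\chi\|_{X^s}\leq C\|\chi\|_{C^{n+3}} .
\end{equation}
Suppose $u$ is supported in a fixed ball. Write $u=\chi u$ and use \eqref{conv} and \eqref{cutoff}. At the cost of a constant, the measure $\nu$ in either norm of $u$ may then be taken on
\[
\cQ_1=\{q\in\cQ:\ q\geq I\}.
\]
It may also be taken countably supported, by replacing each $q$ with a matrix between $q$ and $2q$ from a countable dense subset of $\cQ_1$.

\subsection{Free waves and traces}
Let $E\subset\R^n$ be a centered ellipsoid with largest semiaxis $\ell$, and let $\ka\leq s\leq1$. Bounding $|\xi|$ from below by its component along the longest axis gives
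\begin{equation}\label{avg1}
\frac1{|E|}\int_E|\xi|^{s-1}d\xi\leq\frac Cs\,\ell^{s-1}.
\end{equation}
If $E$ contains the unit ball, then $|E|\geq c\ell$. Since $|\xi|^{-1}$ is locally integrable for $n\geq2$, in this case
\begin{equation}\label{avg2}
\frac1{|E|}\int_E\jb\xi^s\Big(1+\frac\ell{|\xi|}\Big)d\xi\les\ell^s .
\end{equation}

\begin{lem}\label{trace}
(a) For $0\leq s\leq1$ we have
\[
\Big\|\int e^{i(x\cdot\xi\pm t|\xi|)}b(\xi)\,d\xi\Big\|_{X^s}\leq C\|b\|_{(s)}.
\]
Every free wave $w$ satisfies $\|w\|_{X^s}+\sup_t\|w[t]\|_{D^s}\leq C\|w[0]\|_{D^s}$.

(b) If $u$ is supported in a fixed ball and $\ka\leq s\leq1$, then $\sup_t\|u[t]\|_{D^s}\les\|u\|_{X^s}$.
\end{lem}
\begin{proof}
(a) Put $\zeta=(\pm|\xi|,\xi)$. The measure $\pi_{4\zeta\otimes\zeta}$ is uniform on the segment from $-2\zeta$ to $2\zeta$. For a Borel function $\varphi\geq0$,
\[
\int\varphi(\zeta)|b(\xi)|\,d\xi=\int_1^2r^n\!\int\varphi(r\zeta)|b(r\xi)|\,d\xi\,dr
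\leq C\int b^*(\xi)\Big(\int\varphi\,d\pi_{4\zeta\otimes\zeta}\Big)d\xi .
\]
As $\la(4\zeta\otimes\zeta)=2|\xi|$, this proves the first claim. The second follows from the Fourier formula for $w$.

(b) Take a majorant on $\cQ_1$. The projection $E_q$ of $K_q$ to the $\xi$ space contains the unit ball. By the trace condition its largest semiaxis lies between $\la(q)/\sqrt n$ and $\la(q)$. The $\xi$ marginal of $\pi_q$ is at most $C1_{E_q}/|E_q|$. The spatial Fourier transform of $u$ thus satisfies
\[
|\hat u(t,\xi)|+|\xi|^{-1}|\pa_t\hat u(t,\xi)|\leq C\int\Big(1+\frac{\la(q)}{|\xi|}\Big)\frac{1_{E_q}(\xi)}{|E_q|}\,d\nu(q).
\]
The left side is continuous for $\xi\neq0$ and the right side is nonincreasing along rays. The inequality therefore persists almost everywhere when the operation $*$ is applied on the left. Now integrate and use \eqref{avg2}.
\end{proof}

We record a consequence. Let $(f,g)$ be supported in $|x|\leq r$, with $r$ bounded by a fixed constant, and let $w$ be its free wave. Choose a fixed cutoff $\Theta(z)$ equal to $1$ for $|z|\leq2$. The function $x_i\Theta(z/r)$ has $X$ norm $\les r^{1-\ka}$, by \eqref{cutoff} and scaling. Taking the trace of $x_i\Theta(z/r)w$ at $t=0$, we get
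\begin{equation}\label{xmult}
\|(x_if,x_ig)\|_{D^\ka}\les r^{1-\ka}\|(f,g)\|_{D^\ka}.
\end{equation}

\section{The solution on a bounded region}\label{secbounded}
\subsection{The division estimate}
\begin{lem}\label{division}
For every $q\in\cQ_1$ there is a positive measure $\nu$ on $\cQ$ such that
\[
\frac{\pi_q}{1+|\tau|+|m(\zeta)|}\leq\int\pi_p\,d\nu(p),\qquad\int(1+\la(p))^\ka\,d\nu(p)\les h(q)^{\ka-1}.
\]
\end{lem}
We call the last integral the cost of the majorant.

\begin{proof}
\emph{The rest frame of $q$.} Let $J=\operatorname{diag}(1,-1,\dots,-1)$. The matrix $q^{1/2}Jq^{1/2}$ has orthonormal eigenvectors $v_0,\dots,v_n$ with eigenvalues $\ell_0^2,-\ell_1^2,\dots,-\ell_n^2$, where $\ell_0>0$ and $\ell_1\geq\dots\geq\ell_n>0$. The vectors $e_i=q^{1/2}v_i/\ell_i$ form an orthonormal basis for $m$, and $q=\sum\ell_i^2e_i\otimes e_i$. The trace condition gives
\[
h(q)=\ell_0^2=\ell_1^2+\dots+\ell_n^2,\qquad\ell_0/\sqrt n\leq\ell_1\leq\ell_0 .
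\]
Since $K_q$ contains the unit ball, $\la(q)\leq h(q)$. The time component $e_0^0$ of $e_0$ satisfies $\ell_0|e_0^0|\leq\la(q)$. Hence $1\leq|e_0^0|\leq\ell_0$.

Write $\zeta=\eta_0e_0+\sum_{i\geq1}\eta_ie_i$ and $\eta=(\eta_1,\dots,\eta_n)$. Since $(e_0^0)^2-\sum_{i\geq1}(e_i^0)^2=1$,
\begin{equation}\label{lab}
m(\zeta)=\eta_0^2-|\eta|^2,\qquad|\tau|\leq\ell_0(|\eta_0|+|\eta|).
\end{equation}
With $E=\{\sum_{i\geq1}\eta_i^2/\ell_i^2\leq1\}$ we have
\[
\pi_q\leq\frac{C}{\ell_0|E|}\,1_{\{|\eta_0|\leq\ell_0\}}1_E(\eta)\,d\eta_0\,d\eta .
\]

\emph{The region $|\eta_0|\geq2|\eta|$.} Split it into pieces $\mu/2<|\eta_0|\leq\mu$, where $\mu=2^{-k}\ell_0$ and $k\geq0$. Put $\ell_i'=\min(\mu,\ell_i)$ for $i\geq1$, and $\ell_0'=(\sum_{i\geq1}\ell_i'^2)^{1/2}$. Both $\ell_0'$ and $\ell_1'$ are comparable to $\mu$. For a suitable $C_n$, the matrix
\[
p=C_n\sum_{i=0}^n\ell_i'^2\,e_i\otimes e_i\in\cQ
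\]
has the property that $K_p$ contains the part of $K_q$ lying in our piece. Comparing volumes, $\pi_q\les(\mu/\ell_0)^2\pi_p$ there. On the piece $|m(\zeta)|\geq c\mu^2$, while $\la(p)\les\mu\ell_0$ by \eqref{lab}. The cost of this region is therefore
\[
\les\sum_{\mu\leq\ell_0}\frac{\mu^2}{\ell_0^2(1+\mu^2)}(1+\mu\ell_0)^\ka\les\ell_0^{2\ka-2}.
\]

\emph{The region $|\eta_0|<2|\eta|$.} Write $\eta=\rho\om$ with $|\om|=1$, so that $E=\{\rho\leq R(\om)\}$ and $R(\om)\leq\ell_0$. For fixed $\om$ introduce the null vectors and null coordinates
\[
L_\pm=\tfrac12\Big(e_0\pm\sum_{i\geq1}\om_ie_i\Big),\qquad a=\eta_0+\rho,\quad b=\eta_0-\rho .
\]
Then
\[
\zeta=aL_++bL_-,\qquad m(\zeta)=ab,\qquad d\eta_0\,d\eta=\tfrac12\rho^{n-1}\,da\,db\,d\om .
\]
Split into pieces $A/2<|a|\leq A$, $B/2<|b|\leq B$ with $A,B\in2^{\mathbb Z}$, and put $N=\max(A,B)$. A piece which meets the region and $K_q$ has $\rho\leq N\leq6R(\om)$ there. To it we assign the rank two matrix
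\[
p=2A^2L_+\otimes L_++2B^2L_-\otimes L_-\in\cQ .
\]
On the piece we have $da\,db\leq CAB\,\pi_p$ and $|m(\zeta)|\geq AB/4$. Also
\[
\la(p)\leq\sqrt2\,(A|L_+^0|+B|L_-^0|)\les\ell_0N .
\]
So the cost of the piece, per unit measure $d\om$, is at most a constant times
\[
\frac{N^{n-1}}{\ell_0|E|}\,W_{A,B},\qquad W_{A,B}=\frac{AB\,(1+\la(p))^\ka}{1+AB+\inf|\tau|},
\]
the infimum being taken over the piece.

Suppose that one of the positive numbers $A|L_+^0|$, $B|L_-^0|$ is at least four times the other. Then $|\tau|=|aL_+^0+bL_-^0|\geq c\la(p)$ on the piece. The inequality $xy^\ka\leq x^\ka(x+y)$ gives $W_{A,B}\les(AB)^\ka$. For each $N$ only a bounded number of other pairs $(A,B)$ remain. For these we use $AB/(1+AB)\leq\min\{1,(AB)^\ka\}$ to get
\[
W_{A,B}\leq(AB)^\ka+\la(p)^\ka .
\]
Since $N\leq6\ell_0$, we conclude that
\[
\sum_{\max(A,B)=N}W_{A,B}\les N^{2\ka}+(\ell_0N)^\ka\les(\ell_0N)^\ka .
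\]
Sum over $N\leq6R(\om)$ and integrate in $\om$. By \eqref{avg1}, the cost of this region is
\[
\les\frac{\ell_0^{\ka-1}}{|E|}\int_{S^{n-1}}R(\om)^{n-1+\ka}d\om\les\frac{\ell_0^{\ka-1}}{|E|}\int_E|\eta|^{\ka-1}d\eta\les\ell_0^{2\ka-2}.
\]
As $\ell_0^{2\ka-2}=h(q)^{\ka-1}$, the proof is complete.
\end{proof}

\subsection{The inhomogeneous equation}
Let $\cD F$ denote the solution of $\Box u=F$ with $u[0]=0$.

\begin{prop}\label{duhamel}
If $F$ is smooth and supported in a fixed ball, and $\chi$ is a fixed cutoff, then
\[
\|\chi\,\cD F\|_X+\sup_{t\in\R}\|(\cD F)[t]\|_{D^\ka}\les\|F\|_Y .
\]
\end{prop}
\begin{proof}
Let $u$ be the solution of $\Box u=F$ which vanishes in the far past. Then $e^{-t}u$ is a Schwartz function, whose Fourier transform is that of $e^{-t}F$ divided by $(\tau-i)^2-|\xi|^2$. Note that
\[
|(\tau-i)^2-|\xi|^2|=\jb{\tau-|\xi|}\jb{\tau+|\xi|}\geq c\,(1+|\tau|+|m(\zeta)|).
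\]
By Lemma \ref{prod} and \eqref{cutoff}, $\|e^{-t}F\|_Y\les\|F\|_Y$. Choose a countably supported majorant of $e^{-t}F$ on $\cQ_1$ and apply Lemma \ref{division} to each term. This gives $\|e^{-t}u\|_X\les\|F\|_Y$, hence $\|\chi u\|_X\les\|F\|_Y$ for every fixed cutoff.

On bounded time intervals $u$ has bounded spatial support, so Lemma \ref{trace}(b) bounds $u[t]$ there. Outside the time support of $F$ it is a free wave, and Lemma \ref{trace}(a) extends the bound to all $t$. Finally, $\cD F$ is $u$ minus the free wave with data $u[0]$, to which Lemma \ref{trace}(a) applies.
\end{proof}

Lemma \ref{prod} and Proposition \ref{duhamel} already close the Picard iteration on a bounded region.

\section{The solution for large time}\label{secglobal}
We add a small amount of regularity under rotations. For each of the norms $D^s$, $X^s$, $Y$ put
\[
\tn u=\|u\|+\sup_{I\neq O\in SO(n)}\|O-I\|^{-\beta}\,\|u\circ O-u\|,
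\]
where $O$ acts on $x$. This norm is also rotation invariant. Lemmas \ref{prod} and \ref{trace} and Proposition \ref{duhamel} remain true for it, provided the cutoffs are radial in $x$. To see this, expand the difference of a multilinear expression and its rotation into terms having one differenced factor.

\subsection{The data}
We first reduce to the case $\Gamma(0)=0$. The function $\tilde\phi=\phi-\frac12\Gamma(0)(\phi,\phi)$ satisfies
\[
\Box\tilde\phi=\big(\Gamma(\phi)-\Gamma(0)\big)Q(\phi,\phi)-\Gamma(0)(\phi,\Box\phi).
\]
The map $\phi\mapsto\tilde\phi$ is an analytic diffeomorphism near $0$. So $\tilde\phi$ solves a system of the form \eqref{eq} whose coefficients vanish at $0$. If $w$ is the free wave with data $\phi[0]$, then
\[
\tilde\phi[0]=\phi[0]-\tfrac12\big(\Gamma(0)(\Theta w,\Theta w)\big)[0].
\]
By Lemmas \ref{prod} and \ref{trace} with $s=\ep$, the last term is a quadratic map on $D^\ep$ of norm $\les1$. It preserves the support condition. It is thus enough to prove Theorem \ref{main} for $\tilde\phi$, and from now on $\Gamma(0)=0$.

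Next we claim that data supported in the unit ball satisfy
\begin{equation}\label{datarot}
\tn{\phi[0]}_{D^\ka}\les\|\phi[0]\|_{D^\ep}.
\end{equation}
Let $d=\|O-I\|$, and write $O=e^B$ with $B$ antisymmetric and $\|B\|\leq Cd$. Let $U$ be the convolution of $\phi[0]$ with a compactly supported mollifier at scale $d$. Since $\ka+\beta\leq\ep$, pointwise bounds on the Fourier multipliers give
\[
\|\phi[0]-U\|_{D^\ka}+d\,\|\nabla U\|_{D^\ka}\les d^\beta\|\phi[0]\|_{D^\ep}.
\]
Moreover $U\circ O-U=\int_0^1(Bx\cdot\nabla U)\circ e^{sB}\,ds$. By \eqref{xmult} this has norm $\les d\,\|\nabla U\|_{D^\ka}$, and \eqref{datarot} follows.

\subsection{Separation of free waves}
For a free wave we abbreviate $\|w\|=\|w[0]\|_{D^\ka}$ and $\tn w=\tn{w[0]}_{D^\ka}$. In this subsection $\chi$ is a fixed cutoff, radial in $x$ and supported in $|t|\geq\frac14$.

\begin{lem}\label{separate}
Let $0<r\leq1$ and $\varrho=r^{1/(8(n+4))}$. There is a finite set of directions $\om_j\in S^{n-1}$ with the following property. If $w$ is a smooth free wave whose data are supported in $|x|\leq r$, then $\chi w=e+\sum_jw_j$, where $w_j$ is supported in $\{|t|\geq\frac14,\ |x-t\om_j|\leq\varrho\}$ and
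\[
\|e\|_X\les r^{1/8}\|w\|,\qquad\sum_j\|w_j\|_X\les\|w\|,\qquad\sup_{\om\in S^{n-1}}\sum_{|\om_j-\om|\leq8\varrho}\|w_j\|_X\les r^\sigma\tn w .
\]
\end{lem}
\begin{proof}
Let $w[0]=(f,g)$. Then $w=\sum_\pm\int e^{i(x\cdot\xi\pm t|\xi|)}b^\pm d\xi$, with $b^\pm=\frac12(\hat f\pm\hat g/(i|\xi|))$.

\emph{Low frequencies.} The support condition gives $|\hat f|\les r^n\|f\|_{L^\infty}\les r^n\|w\|$. From $g=\theta(x/2r)g$ we get, for $|\xi|\leq r^{-1}$,
\[
|\hat g(\xi)|\les\int\frac{|\hat g(\xi')|}{|\xi'|}\,|\xi'|\,r^n|\hat\theta(2r(\xi-\xi'))|\,d\xi'\les r^{n-1}\|w\| .
\]
Consequently
\[
\|\theta(r^{1/2}\xi)b^\pm\|_{(\ka)}\les r^{(n-1-\ka)/2}\|w\|\leq r^{1/4}\|w\|.
\]
We put the corresponding part of $\chi w$ into $e$.

\emph{Sectors.} Choose a smooth partition of unity $\{\varphi_j\}$ on $S^{n-1}$ with bounded overlap, such that $\varphi_j$ is supported within distance $r^{1/4}$ of a point $\om_j$ and $|\nabla\varphi_j|\leq Cr^{-1/4}$. Set
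\[
b_j^\pm=\varphi_j(\mp\xi/|\xi|)\,(1-\theta(r^{1/2}\xi))\,b^\pm,\qquad W_j=\sum_\pm\int e^{i(x\cdot\xi\pm t|\xi|)}b_j^\pm\,d\xi .
\]
The supremum in $\|\cdot\|_{(\ka)}$ is taken along rays, so this norm is additive over disjoint sectors. Lemma \ref{trace}(a) then gives $\sum_j\|W_j\|_X\les\|w\|$. Integration by parts yields
\[
(x-t\om_j)W_j=\sum_\pm\int e^{i(x\cdot\xi\pm t|\xi|)}\Big[t\Big(\mp\frac\xi{|\xi|}-\om_j\Big)b_j^\pm+i\nabla b_j^\pm\Big]d\xi .
\]
The bracket is supported in the sector of $b_j^\pm$, where $|\xi|\geq\frac12r^{-1/2}$. There $|\mp\xi/|\xi|-\om_j|\leq r^{1/4}$ and
\[
|\nabla b_j^\pm|\les r^{1/4}\big(|\hat f|+|\xi|^{-1}|\hat g|\big)+|\widehat{xf}|+|\xi|^{-1}|\widehat{xg}| .
\]
Using \eqref{xmult}, we obtain
\[
\sum_j\|\chi\,(x-t\om_j)W_j\|_X\les r^{1/4}\|w\| .
\]

Define $w_j=\theta((x-t\om_j)/\varrho)\,\chi W_j$ and $e_j=\chi W_j-w_j$. Then
\[
e_j=G(x-t\om_j)\cdot\chi\,(x-t\om_j)W_j,\qquad G(y)=(1-\theta(y/\varrho))\frac y{|y|^2}.
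\]
The $C^{n+3}$ norm of $G$ is $\les\varrho^{-n-4}=r^{-1/8}$. By \eqref{cutoff} and Lemma \ref{prod}, $\sum_j\|e_j\|_X\les r^{1/8}\|w\|$. We add the $e_j$ to $e$. Since $\|w_j\|_X\les\|W_j\|_X+\|e_j\|_X$, the first two estimates follow.

\emph{Nonconcentration.} Put
\[
\mu(\om)=\int_0^\infty\jb\rho^\ka\big(|\hat f|+|\xi|^{-1}|\hat g|\big)^*(\rho\om)\,\rho^{n-1}d\rho .
\]
For each $\om$ this is a seminorm of $w$. Hence
\[
\|\mu\|_{L^1}=\|w\|,\qquad\|\mu\circ O-\mu\|_{L^1}\leq\|O-I\|^\beta\tn w .
\]
Let $\Omega$ be a cap of radius $9\varrho$. If $\varrho$ is small, there are about $\varrho^{-1/2}$ rotations with $\|O-I\|\leq C\varrho^{1/2}$ which carry $\Omega$ to disjoint caps. Averaging over them,
\[
\int_\Omega\mu\les\varrho^{1/2}\|w\|+\varrho^{\beta/2}\tn w\les r^\sigma\tn w .
\]
For $\varrho$ bounded below this is trivial. The sum of $\|W_j\|_X$ over $|\om_j-\om|\leq8\varrho$ is controlled by the integral of $\mu$ over the two such caps centered at $\pm\om$. Since $\sigma\leq\frac18$, the last estimate follows.
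\end{proof}

\begin{lem}\label{gain}
Let $w,w'$ be as in Lemma \ref{separate}. Let $(u_1,u_2,u_3)$ be any ordering of $\chi w$, $\chi w'$ and a third function $v$. Then
\[
\tn{u_1Q(u_2,u_3)}_Y\les r^\sigma\,\tn w\,\tn{w'}\,\tn v_X,\qquad\|\chi w\|_{L^\infty}\les r^\sigma\tn w .
\]
\end{lem}
\begin{proof}
Decompose $\chi w$ and $\chi w'$ by Lemma \ref{separate}. The supports of $w_j$ and $w_k'$ are disjoint unless $|\om_j-\om_k|\leq8\varrho$. Lemma \ref{prod} therefore gives
\[
\|u_1Q(u_2,u_3)\|_Y\les r^\sigma\|v\|_X\min\big\{\|w\|\,\tn{w'},\ \tn w\,\|w'\|\big\}.
\]
Apply this to each term in the expansion of a rotation difference. Only one factor is differenced in each term, so at least one of the two free waves is not, and we measure that one in $\tn\cdot$. This proves the first estimate. For the second, the directions of all the $w_j$ which are nonzero at a given point lie within $8\varrho$ of one of them.
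\end{proof}

\subsection{Iteration argument}
Let $S,T$ range over $1,2,4,\dots$. Take a smooth partition of unity $1=\sum_T\psi_T(t)$, where $\psi_1$ is supported in $|t|\leq2$, and $\psi_T(t)=\psi(t/T)$ for $T\geq2$ with $\psi$ supported in $\frac12\leq|t|\leq2$. For smooth, possibly complex valued functions supported in $\{|x|\leq|t|+1\}$, define
\[
F_T(z)=T^2(\psi_TF)(Tz),\qquad\|F\|_{\cY}=\sup_TT^\gamma\tn{F_T}_Y,\qquad\|\phi\|_{\cX}=\tn{\phi[0]}_{D^\ka}+\|\Box\phi\|_{\cY}.
\]
Every $F_T$ is supported in $\{|t|\leq2,\ |x|\leq3\}$. If $F=\Box\phi$ and $\phi_L$ is the free wave with data $\phi[0]$, then
\begin{equation}\label{sum}
\phi(z)=\phi_L(z)+\sum_S(\cD F_S)(z/S),
\end{equation}
and the sum is locally finite. By Proposition \ref{duhamel} and the scale invariance of $D^0$, the term with index $S$ has $D^0$ norm $\les S^{-\gamma}\|\phi\|_{\cX}$ at every time. In particular
\begin{equation}\label{D0}
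\|\phi\|_{L^\infty}\leq\sup_t\|\phi[t]\|_{D^0}\les\|\phi\|_{\cX}.
\end{equation}
Denote the right side of \eqref{eq} by $\mathcal N(\phi)$.

\begin{prop}\label{nonlin}
We have $|\phi(t,x)|\les(1+|t|)^{-\gamma/2}\|\phi\|_{\cX}$. If $\|\phi\|_{\cX},\|\phi'\|_{\cX}\leq c\,\ep^M$ for suitable $c,M$, then
\[
\|\mathcal N(\phi)-\mathcal N(\phi')\|_{\cY}\les\big(\|\phi\|_{\cX}+\|\phi'\|_{\cX}\big)^2\|\phi-\phi'\|_{\cX}.
\]
\end{prop}
\begin{proof}
Let $T\geq2^{12}$. We treat positive times, the negative ones being symmetric. Fix a cutoff $\chi$, radial in $x$, supported in $\frac14\leq t\leq4$ and equal to $1$ near $\{\frac12\leq t\leq2,\ |x|\leq3\}$. Put $u(z)=\chi(z)\phi(Tz)$.

Consider the terms $\chi(z)(\cD F_S)(Tz/S)$ coming from \eqref{sum}.
\begin{itemize}
\item For $S>8T$ the term vanishes.
\item For $T/8<S\leq8T$ its $\tn\cdot_X$ norm is $\les S^{-\gamma}\|\phi\|_{\cX}$, by Proposition \ref{duhamel}.
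\item For $S\leq T/8$ it equals $\chi$ times a free wave, because $\cD F_S$ is free for $t\geq2$. The data of this wave at $t=0$ are supported in $|x|\leq5S/T$. By Proposition \ref{duhamel}, Lemma \ref{trace}(a) and scaling, their $\tn\cdot_{D^s}$ norm is $\les(T/S)^sS^{-\gamma}\|\phi\|_{\cX}$ for $s\in\{0,\ka\}$.
\end{itemize}
The wave $\phi_L(Tz)$ obeys the same bounds as the term $S=1$.

Collect $\phi_L$ and the terms with $S\leq T^{3/4}$ into one free wave $w$. We obtain $u=\chi w+v$, where $w[0]$ is supported in $|x|\leq r:=5T^{-1/4}<1$ and
\begin{equation}\label{split}
\tn w\les T^\ka\|\phi\|_{\cX},\qquad\tn v_X\les T^{\ka-3\gamma/4}\|\phi\|_{\cX},\qquad\tn u_{X^0}\les\|\phi\|_{\cX}.
\end{equation}
Note that $r^\sigma\les T^{-2\gamma}$. Lemma \ref{gain} gives
\[
\|u\|_{L^\infty}\les T^\ka(T^{-2\gamma}+T^{-3\gamma/4})\|\phi\|_{\cX}\les T^{-\gamma/2}\|\phi\|_{\cX}.
\]
Together with \eqref{D0}, this proves the decay.

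Now let $u_i=\chi w_i+v_i$ arise in this way from three functions $\phi_{(i)}$, and expand $u_1Q(u_2,u_3)$. Each of the eight terms contains at least two factors $\chi w_i$ or at least two factors $v_i$. We use Lemma \ref{gain} in the first case and Lemma \ref{prod} in the second. Since $3\ka=\gamma/2$,
\begin{equation}\label{cubic}
\tn{u_1Q(u_2,u_3)}_Y\les T^{3\ka}\big(T^{-2\gamma}+T^{-3\gamma/2}\big)\prod_i\|\phi_{(i)}\|_{\cX}\les T^{-\gamma}\prod_i\|\phi_{(i)}\|_{\cX}.
\end{equation}

By scale invariance, $\mathcal N(\phi)_T=\psi\chi\,\mathcal N(u)$ for $t>0$. As $\Gamma(0)=0$, the function $\mathcal N(u)$ is a power series in which every monomial is a cubic expression as in \eqref{cubic} times $k\geq0$ further components of $u$. The coefficients of order $k$ have absolute sum at most $C^{k+1}$. By the second estimate of Lemma \ref{prod}, each further factor costs only its $\tn\cdot_{X^0}$ norm, which \eqref{split} bounds uniformly in $T$. The series therefore converges for $\|\phi\|_{\cX}\leq c\,\ep^M$. Writing the difference of two monomials as a telescoping sum gives the required bound on $T^\gamma\tn{(\mathcal N(\phi)-\mathcal N(\phi'))_T}_Y$.

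For $T<2^{12}$ use instead a cutoff $\chi$ equal to $1$ near $\{|t|\leq2,\ |x|\leq3\}$. Only boundedly many terms of \eqref{sum} contribute, so $\tn u_X\les\|\phi\|_{\cX}$. Then \eqref{cubic} follows directly from Lemma \ref{prod}, and the rest of the argument is unchanged.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Define
\[
\phi^{(0)}=\phi_L,\qquad\phi^{(k+1)}=\phi_L+\cD\mathcal N(\phi^{(k)}).
\]
The iterates are smooth and supported in $\{|x|\leq|t|+1\}$. By \eqref{datarot} and Proposition \ref{nonlin}, we can choose $c_0$ and $M$ so that, for all complex smooth data supported in the unit ball with $\|\phi[0]\|_{D^\ep}\leq2c_0\ep^M$,
\begin{equation}\label{iter}
\|\phi^{(k)}\|_{\cX}\les\|\phi[0]\|_{D^\ep},\qquad\|\phi^{(k+1)}-\phi^{(k)}\|_{\cX}\leq2^{-k},\qquad\|\phi^{(k)}-\phi'^{(k)}\|_{\cX}\les\|\phi[0]-\phi'[0]\|_{D^\ep}.
\end{equation}
By \eqref{D0} the iterates converge uniformly. The limit $\phi$ satisfies the decay and Lipschitz estimates of the theorem.

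We show that $\phi$ is a smooth solution when \eqref{small} holds. Fix an integer $j$, and for $y\in\mathbb C^n$ consider the data
\[
U_y=\sum_{|\alpha|\leq j}\frac{y^\alpha}{\alpha!}\,\pa_x^\alpha\phi[0].
\]
For $y$ in a small polydisc, independent of $k$, the bounds \eqref{iter} apply to $U_y$. The corresponding iterates $\phi_y^{(k)}$ are holomorphic in $y$. For real $y$, the data $U_y$ agree in $C^\infty$ with the translate of $\phi[0]$ by $y$, up to an error $O(|y|^{j+1})$. Since the iteration commutes with translations,
\[
\pa_y^\alpha\phi_y^{(k)}\big|_{y=0}=\pa_x^\alpha\phi^{(k)},\qquad|\alpha|\leq j.
\]
The $D^0$ norm in \eqref{D0} controls the pointwise values of a function and of $(1-\Delta)^{-1}$ applied to its time derivative. Cauchy's inequalities in $y$ and \eqref{iter} now show that $\pa_x^\alpha\phi^{(k)}$ and $(1-\Delta)^{-1}\pa_x^\alpha\pa_t\phi^{(k)}$ converge uniformly. As $j$ is arbitrary, all spatial derivatives of $\phi^{(k)}$ and $\pa_t\phi^{(k)}$ converge uniformly. Hence $\phi=\phi_L+\cD\mathcal N(\phi)$. The equation then gives smoothness in time.

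Finally, the bounds
\[
\sup_t\big\|\big(\cD(\psi_S\mathcal N(\phi^{(k)}))\big)[t]\big\|_{D^0}\les S^{-\gamma}
\]
pass to the limit by Fatou's lemma. They are summable in $S$, and the term with index $S$ is a free wave on each of the regions $\pm t\geq2S$. Adding these free waves to $\phi_L$ gives $\phi_\pm$.
\end{proof}

\section{Examples}\label{secexamples}
\begin{proof}[Proof of Corollary \ref{corlog}]
Let $\Lambda=e^2+\|\phi[0]\|_{H^{n+2}\times H^{n+1}}$ and $\ep=1/\log\Lambda\leq\frac12$. By compact support, $|\hat\phi_0|\leq C\Lambda\jb\xi^{-n-2}$ and $|\hat\phi_1|\leq C\Lambda\jb\xi^{-n-1}$. Thus $\|\phi[0]\|_{D^1}\leq C\Lambda$. For $c\leq1$, H\"older's inequality gives
\[
\|\phi[0]\|_{D^\ep}\leq(c\,\ep^M)^{1-\ep}(C\Lambda)^\ep\leq C'c^{1/2}\ep^M,
\]
because $\Lambda^\ep=e$ and $\ep^{-\ep}$ is bounded. For small $c$ this is \eqref{small}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corpulse}]
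The data \eqref{pulses} are supported in the unit ball $B$. We have
\[
|\hat f_j|+|\hat g_j|\leq C\sum_{k\geq0}4^{-k}\frac{1_{2^kB}}{|2^kB|}.
\]
Composition with $A_j$ replaces $B$ by the ellipsoid $A_j^TB$, which contains $B$ and has largest semiaxis $\|A_j\|$. The resulting majorants are nonincreasing along rays, so \eqref{avg2} gives
\begin{equation}\label{pulsenorm}
\|\phi[0]\|_{D^\ep}\les\sum_j|c_j|\,\|A_j\|^\ep .
\end{equation}
Take $\ep=1/|\log\delta|$, so that $\|A_j\|^\ep\leq e$. After enlarging $M$ and decreasing $c$, Theorem \ref{main} applies.
\end{proof}

\begin{proof}[Proof of Proposition \ref{sharp}]
As in Nirenberg's example \cite{Kl80}, $W=e^{-\phi}$ is a free wave. So $\phi$ blows up if the free wave with data $e^{-\phi_0}(1,-\phi_1)$ takes a nonpositive value. Let $V$ be the free wave with data $(0,\theta^2)$. Fix $K$ so large that $1-\frac12K^2V$ is negative on an open subset of $\{t>0\}$.

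(a) The data $(0,\frac12K^2\theta^2)$ blow up. So do their rescalings $\phi(\cdot/\rho)[0]$ for $0<\rho\leq1$. The $D^\ep$ norm of the rescaled data is
\[
\int\jb{\xi/\rho}^\ep\big(|\xi|^{-1}|\hat\phi_1|\big)^*d\xi ,
\]
which tends to zero as $\rho\to0$ when $\ep<0$.

(b) Take
\[
\phi_0=K\la^{-1/2}\theta\cos\la x_1,\qquad\phi_1=-K\la^{1/2}\theta\cos\la x_1 .
\]
The norm in question is $O(\la^{\ep-1/2})$ as $\la\to\infty$. On the other hand $W(0)\to1$ uniformly, and
\[
\pa_tW(0)=K\la^{1/2}\theta\cos\la x_1-K^2\theta^2\cos^2\la x_1+O(\la^{-1/2})\longrightarrow-\tfrac12K^2\theta^2
\]
in distributions. Hence $W\to1-\frac12K^2V$ in distributions, and $W$ is not everywhere positive for large $\la$.
\end{proof}

\end{document}
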